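\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{A Short Construction of the Open Quantum Kirwan Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodward and Xu used affine vortices to construct a unital $A_\infty$ morphism from the equivariant Fukaya algebra of an invariant Lagrangian to a bulk-deformed Fukaya algebra of its quotient. We give a shorter proof of their theorem, starting from the same Fredholm, compactness and gluing theorems. The perturbations are given by a closed formula instead of an induction, interior degenerations are excluded by one local count, and units are adjoined algebraically.
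\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Witten's gauged linear sigma model \cite{Wit} studies a symplectic quotient $X$ of $V$ through gauged maps to $V$. Gaio--Salamon \cite{GS} saw that curve counts upstairs and downstairs should differ by contributions of \emph{affine vortices}. This correction, the quantum Kirwan map, was studied by Ziltener \cite{Zil} and constructed in algebraic geometry by Woodward \cite{Wo2}; see \cite{Xu2} for the monotone symplectic case.

For Lagrangian boundary conditions, Woodward \cite{Wo1} defined a Fukaya algebra from disks in $V$ and conjectured that vortices over the half plane relate it to the Fukaya algebra in $X$. Woodward--Xu \cite{WX} proved this under semipositivity assumptions. Most of their argument is spent on regularizing the moduli spaces and on constructing units. In this paper we replace those parts by short arguments.

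\subsection{Main result}

Let $(V,\omega,J_V)$ be a K\"ahler manifold with an action of a connected reductive group $G$, whose maximal compact subgroup $K$ has a proper moment map $\mu$. Let $\tilde V$ be a $G$-linearized Hermitian holomorphic line bundle whose equivariant Chern form is a positive multiple of $\omega+\mu$. The unstable locus $V^{\rm us}$ is the common zero set of the invariant sections of positive powers of $\tilde V$. Put $X=\mu^{-1}(0)/K$, and let $\tilde X\to X$ be the induced bundle. A $G$-invariant divisor $S\subset V$ induces a divisor $\bar S\subset X$. Let $L\subset X$ be a compact, connected, oriented, spin Lagrangian with preimage $L_V\subset\mu^{-1}(0)$.

\begin{defn}\label{hyp}
We use the following conditions, labelled as in \cite{WX}.
\begin{itemize}
\item[(T1)] $K$ acts freely on $\mu^{-1}(0)$.
\item[(T2)] $V^{\rm us}$ has complex codimension at least two.
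\item[(T3)] $V$ is aspherical, or monotone with minimal Chern number at least two. It is compact, or convex at infinity in the sense of \cite[Section 2.5]{CGMS}.
\item[(S1)] No $J_V$-affine vortex over $\C$ has negative Chern number.
\item[(S3)] The nonconstant ones of Chern number zero lie in a $G$-invariant divisor $S$.
\item[(L1)] Some positive power of $\tilde X$ has a nonzero parallel section over $L$.
\item[(L2)] The same power has a holomorphic section whose restriction to $L$ is homotopic to the parallel one through nowhere vanishing sections.
\end{itemize}
\end{defn}

The remaining assumptions of \cite{WX}, namely (S2), (S4) and $L\cap\bar S=\emptyset$, will not be needed. As there, we rescale $\omega$ so that energies are integers. Let $\Lambda_0=\C[[q]]$, and let $CF$ be the Morse complex of $L$ over $\Lambda_0$, graded modulo two. One may tensor all statements with $\C((q))$.

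\begin{thm}[{\cite[Theorem 1.4]{WX}}]\label{main}
Assume the conditions of Definition \ref{hyp}. For each $\Lambda_0^\times$-local system on $L$ there are curved $A_\infty$ algebras ${\rm Fuk}^0(L)=(CF,m^0)$ and ${\rm Fuk}^\infty(L)=(CF,m^\infty)$ and an $A_\infty$ morphism
\[
\kappa:{\rm Fuk}^0(L)\to{\rm Fuk}^\infty(L)
\]
with the following properties.
\begin{enumerate}
\item $m^0$ counts holomorphic disks in $(V,L_V)$ modulo $K$.
\item $m^\infty$ counts holomorphic disks in $(X,L)$, with affine vortices over $\C$ as bulk insertions.
\item $\kappa$ counts affine vortices over the upper half plane $\HH$, and $\kappa\equiv\id$ modulo $q$.
\item The maps $m^0$, $m^\infty$, $\kappa$ extend to $CF\oplus\Lambda_0\mathbf e\oplus\Lambda_0\mathbf p$, so that $\mathbf e$ is a strict unit of both algebras and the morphism is strictly unital. Modulo $q$, the extended morphism is the identity and the inclusion of $CF$ is a quasi-isomorphism.
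\end{enumerate}
\end{thm}

Items (a) and (b) are the sense in which \cite{WX} identifies the two algebras with the equivariant and the bulk-deformed Fukaya algebra; see Remark \ref{bulk}. Item (d) is what unitality means there \cite[Theorem 7.14(a)--(c)]{WX}.

\subsection{Further remarks}

Three changes account for the shorter proof.

First, each marking is assigned a polynomial, and a perturbation is a linear function of these polynomials. They are linearly independent on any unbroken domain, and they reduce to those of the pieces when an edge breaks. Coherence is then automatic and one application of Baire's theorem gives transversality. No induction over domain types is needed, nor a system of nodal neighborhoods. We also perturb off the stabilizing divisor at every level of $\mu$, so the area bounds and controlled types of \cite{WX} disappear.

Second, interior degenerations are excluded by a count at one attaching point at a time. It uses only first derivatives, and replaces the decorations, crowded types, strong regularity and Sobolev spaces with tangency conditions of \cite{WX}.

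Third, the unit comes from the acyclicity of a Hochschild-type complex. This replaces the moduli spaces of weighted trees.

The analysis of vortices is quoted, as it is in \cite{WX}, and we do not simplify it. It consists of Theorems \ref{fred}, \ref{cpt} and \ref{glue}. After the last of these we explain how the form used in both papers relates to the printed statements. No result of \cite{WX} is used. We do not revisit the examples of that paper, or independence of choices, which is not part of the theorem.

Several ideas are borrowed. Stabilizing divisors, and perturbations that depend on a component only through its special points, are due to Cieliebak--Mohnke \cite{CM}; Charest--Woodward \cite{CW} adapted them to treed disks. The moduli spaces, the choice of divisor, the use of (S1) and (S3) to discard vortices inside it, and the method of orienting vortices come from \cite{WX}. Height functions are a form of the time allocations of \cite{FOOO}. Perturbed matching conditions appear in \cite{PW}. Homotopy units are defined in \cite{FOOO}, and Lyubashenko--Manzyuk \cite{LM} obtain them algebraically in the uncurved case. Our bookkeeping for the unit follows Burke \cite{Bur}. A different comparison of the two Floer theories, proposed by Fukaya, uses the Lagrangian correspondence $\mu^{-1}(0)$ and Kuranishi structures \cite{LLL,Xiao}; it does not count vortices.

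Section \ref{s2} treats single curves. Sections \ref{s3}--\ref{s5} define domains, perturbations and moduli spaces. Section \ref{s6} proves transversality and fixes signs. Section \ref{s7} proves the theorem, using Appendix \ref{sA} for units.

\section{Symplectic vortices}\label{s2}

Let $n=\dim_\C X$, and assume $n\geq1$.\footnote{If $X$ is a point, (T2) gives a nowhere vanishing invariant section of $\tilde V$. All curves are then constant, and what follows applies with $D=\emptyset$.} Almost complex structures $J$ on $V$ are $K$-invariant and $\omega$-compatible. They may depend on a point $z=s+it$ of $\Sigma=\C$ or $\HH$, and equal $J_V$ for large $|z|$.

\subsection{Curves of three scales}

Let $\mc X_\eta$ be the vector field of $\eta\in\mf k$. For $(u,\phi,\psi):\Sigma\to V\times\mf k\times\mf k$ put $v_s=\partial_su+\mc X_\phi$ and $v_t=\partial_tu+\mc X_\psi$. The triple is an \emph{affine vortex} if $u(\Sigma)$ is relatively compact, $u(\partial\Sigma)\subset L_V$, and
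\begin{equation}\label{vortex}
v_s+Jv_t=0,\qquad \partial_s\psi-\partial_t\phi+[\phi,\psi]+\mu(u)=0,\qquad E:=\int_\Sigma|v_s|^2+|\mu(u)|^2<\infty.
\end{equation}
Call $J$ \emph{split} if near $\mu^{-1}(0)$ it agrees with $J_V$ on the tangent spaces $\mf g\cdot x$ of the $G$-orbits. It then preserves their orthogonal complements and descends to $X$.

A \emph{curve} over $\Sigma$, denoted simply by $u$, is one of the following objects of finite energy:
\begin{itemize}
\item at scale $0$, a $J$-holomorphic disk in $(V,L_V)$ or sphere in $V$, modulo $K$;
\item at scale $1$, an affine vortex modulo gauge;
\item at scale $\infty$, a holomorphic disk in $(X,L)$ or sphere in $X$, for a split $J$.
\end{itemize}
Every curve has a value $u(\infty)$ modulo $K$; for a vortex it lies in $X$, and in $L$ if $\Sigma=\HH$. Every curve has a homology class, which determines its energy and Maslov index \cite{Zil,WaX}. Over $\C$ the Maslov index is twice the Chern number. ``Constant'' means $E=0$.

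\subsection{Local model of affine vortices}

\begin{thm}[\cite{Zil,VX}]\label{fred}
Near a vortex $u$, the set of gauge classes of vortices is the zero set of a smooth Fredholm map, on a Banach manifold on which evaluation at $\infty$ is a smooth submersion. With the Coulomb condition included, the linearization is
\begin{equation}\label{lin}
D_u(\xi,\eta,\zeta)=\begin{pmatrix}
\nabla_s\xi+J\nabla_t\xi+(\nabla_\xi J)v_t+\mc X_\eta+J\mc X_\zeta\\
\nabla_s\eta+\nabla_t\zeta+d\mu(J\xi)\\
\nabla_s\zeta-\nabla_t\eta+d\mu(\xi)
\end{pmatrix}.
\end{equation}
It acts between weighted spaces that are locally $W^{1,p}$ and $L^p$, where $2<p<4$. Its index is the Maslov index plus $\dim X$ over $\C$, and plus $\dim L$ over $\HH$. Constant vortices are regular.
\end{thm}

We also use the decomposition by which this is proved. Near $\partial\Sigma\cup\{\infty\}$ the action embeds $\mf g$ in $u^*TV$. Extend this embedding over $\Sigma$. Then $D_u$ deforms to the sum of a Cauchy--Riemann operator on $u^*TV/\mf g$ over $\Sigma\cup\{\infty\}$, with boundary condition $TL$, and an invertible operator that does not depend on $u$.

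\subsection{Stabilizing divisors}

For curves in $X$, the symbols $\sigma$ and $D$ below stand for the induced section and divisor.

\begin{lemma}\label{div}
There are $N>0$ and an invariant holomorphic section $\sigma$ of a power of $\tilde V$ with the following properties. Its zero set $D$ contains $V^{\rm us}$ and misses $L_V$. The sets $\{\sigma=d\sigma=0\}$ and $\bar D\cap\bar S$ have complex codimension at least two. If $J-J_V=O(|\sigma|^2)$, then every curve $u$ satisfies:
\begin{enumerate}
\item Unless $u$ lies in $D$, the zeros of $\sigma\circ u$ are isolated and have positive order. The order is one exactly when $d\sigma(v_s)\neq0$. If $u(\infty)\notin D$, the orders add up to $NE(u)$.
\item A nonconstant vortex over $\C$ meets $D$ at a finite point. A nonconstant sphere in $X$ does not lie in $\bar D$, and meets it at two or more finite points.
\end{enumerate}
\end{lemma}

\begin{proof}
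Embed $X$ in $\mathbb{CP}^M$, $M\geq3$, so that a power of the section in (L2) becomes a linear form. By Clemens \cite{Cle}, a very general hypersurface of degree $d\geq2M-1$ contains no rational curve. Choose $2n+1$ such hypersurfaces, with equations close to the $d$-th power of that linear form. By Bertini we may assume that they cut out smooth divisors with normal crossings in $X$, containing no component of $\bar S$. By (T2) their equations extend from $V\setminus V^{\rm us}$ to invariant sections $\sigma_1,\dots,\sigma_{2n+1}$, which vanish on $V^{\rm us}$. Let $\sigma$ be the product. The claims about $D$ follow.

Locally $|\bar\partial(\sigma_a\circ u)|\leq C|\sigma_a\circ u|$. The similarity principle \cite[Section 2.3]{MS} therefore gives the first two claims of (a). The sum of the orders of $\sigma_a\circ u$ is the degree of the pulled back bundle, relative to $\sigma_a$ on the boundary. On $L_V$ the section $\sigma_a$ is homotopic to a parallel one. So this degree is the integral of the Chern form, a fixed positive multiple of $E(u)$.

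At most $n$ of the $\sigma_a$ vanish at any point of $X$. For a vortex, apply the degree count to a $\sigma_a$ that is nonzero at $u(\infty)$. A sphere in $\bar D$ is holomorphic for the integrable structure, hence constant. Any nonconstant sphere thus meets all $2n+1$ divisors, which requires three points of its domain.
\end{proof}

\subsection{Almost complex structures}

If $V$ is compact put $V_0=V$. Otherwise convexity provides a proper invariant function $f\geq 0$ such that $f\circ u$ is subharmonic wherever it is large, for every $J_V$-holomorphic map or $J_V$-vortex $u$. Put $V_0=\{f<f_0\}\supset\mu^{-1}(0)$ for a large regular value $f_0$.

Let $\mc S\to V$ be the bundle of symmetric endomorphisms of $TV$ that anticommute with $J_V$. Choose a smooth $K$-invariant function $0\leq\rho\leq|\sigma|^2$ that is positive exactly on $V_0\setminus D$, and set
\[
\Phi(Y)=J_V\exp\Big(\frac{\rho\,Y}{\sqrt{1+|Y|^2}}\Big),\qquad Y\in\mc S.
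\]
Where $\rho>0$, this is a fibrewise open embedding into the compatible complex structures. Outside $D$ the $K$-orbits are free and totally real for $J_V$. We take $\rho$ so small that they are totally real for all values of $\Phi$. From now on every $J$ has the form $\Phi(Y)$. In particular $J=J_V$ along $D$, and Lemma \ref{div} applies.

Call a curve \emph{active} if it is nonconstant, does not lie in $D$, and is not a sphere in $V$.

\begin{lemma}\label{dense}
Disks in $V$ and vortices lie in $V_0$. On an active curve, the points where $\rho(u)>0$ and $v_t\neq0$ are dense.
\end{lemma}

\begin{proof}
The maximum principle gives $g:=f_0-f\circ u\geq0$. Since $\rho$ vanishes to infinite order along $\partial V_0$, we have $\Delta g\leq Cg$ near any zero of $g$. By Hopf's strong maximum principle $g>0$.

By Lemma \ref{div}, it remains to see that $v_t=Jv_s$ vanishes on no open set. This is standard for holomorphic maps. For a vortex, differentiating \eqref{vortex} shows that $(v_s,0,-\mu(u))$ solves a linear system with the principal part of \eqref{lin}. Suppose $v_s=v_t=0$ on an open set where $K$ acts freely. Then the curvature vanishes there, and so does $\mu(u)$. Unique continuation gives $E=0$.
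\end{proof}

\subsection{Orientations}

\begin{lemma}\label{or}
For a curve other than a sphere in $V$, restrict the linearized operator to variations fixing $u(\infty)$. The resulting operator has even index and a natural orientation, compatible with linear gluing.
\end{lemma}

\begin{proof}
The index is the Maslov index, which is even because $L$ is oriented. For spheres in $X$ use the complex orientation. For disks in $X$, the spin structure gives an orientation compatible with gluing \cite[Chapter 8]{FOOO}. At scales $0$ and $1$, note that the space of linear embeddings $\mf g\to\mf g\oplus\C^n$ is $2$-connected. So the embedding $\mf g\to u^*TV$ near $\partial\Sigma\cup\{\infty\}$ extends over $\Sigma$, uniquely up to homotopy. The operator then splits, up to deformation, into one of the kind just oriented and an invertible one. At scale $0$ the latter is $\bar\partial$ on $(\mf g,\mf k)$-valued functions vanishing at $\infty$. The extensions glue, and a linear gluing of invertible operators is invertible.
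\end{proof}

\section{Scaled curves}\label{s3}

\begin{defn}\label{treed}
A \emph{treed disk} with $l$ inputs and $k$ markings consists of the following.
\begin{enumerate}
\item A planar tree with one semi-infinite output, $l$ semi-infinite inputs, and finite edges of lengths $\ell_e\in[0,\infty)$. Each vertex carries an \emph{open component} $\HH$. The outgoing edge is attached at $\infty$, and the incoming edges at distinct real points, in order.
\item Trees of \emph{closed components} $\C$, each attached by its point $\infty$ to an interior point of its parent, and interior markings labelled $1,\dots,k$. Markings and finite attaching points are called \emph{special}, and are distinct. Each open component has an interior special point or at least two incoming edges.
\item A scale $0$, $1$ or $\infty$ for each component, nondecreasing toward the output. The parent of a component of scale $1$, if any, has scale $\infty$. Markings and closed components of scale $0$ are attached only to components of scale at most $1$.
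\end{enumerate}
Components of scale $1$ are taken up to translation, the others up to translation and dilation (complex, for $\C$). The tree may be a line with no vertex.

A treed disk has \emph{type} $0$ or \emph{type} $\infty$ if all its open components have that scale. A treed disk of \emph{type} $1$ comes with a \emph{height} function on the tree, increasing at unit speed toward the output. Its open components of scale $0$, $1$, $\infty$ must have height $\leq0$, $=0$, $\geq0$ respectively.
\end{defn}

The usual compactification by scaled curves \cite{MW} has components $\HH$ of scale $1$ whose only special point is one input. They will only carry constant vortices. We erase them and let the edge pass through height $0$.

For a fixed combinatorial shape, the lengths (or, in type $1$, the heights) range over a polyhedral cone. Let $b$ be the codimension of the open face containing a given treed disk. If the open components have $k'$ interior special points altogether, then the tree and the open components have
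\begin{equation}\label{moduli}
l+2k'-2-b\quad\text{moduli in types $0$ and $\infty$},\qquad l+2k'-1-b\quad\text{moduli in type $1$}.
\end{equation}
Faces with $b=1$ are called \emph{walls}. They correspond to the irredundant inequalities of the cone, and are of three kinds.
\begin{itemize}
\item[(W1)] An edge has length zero. It runs from scale $0$ to scale at most $1$, or from scale $\infty$ to scale $\infty$.
\item[(W2)] An open component of scale $0$, with no parent of scale at most $1$, has height $0$.
\item[(W3)] An open component of scale $\infty$, with no open child of scale $\infty$, has height $0$.
\end{itemize}
One can leave a wall in two ways. The first is to move into the cone. The second is to \emph{smooth} the domain. In (W1) this means gluing the two components. In (W2) the component is given scale $1$ and its special points are drawn very close together. In (W3) it is given scale $1$, its special points are spread very far apart, and all its children of scale $1$ are glued in.

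\section{Perturbations}\label{s4}

\subsection{Space of perturbations}

Let $\Omega=\{|w-\frac12|\leq\frac14\}\subset\C$. Consider smooth maps, supported in $\Omega$, from $\C$ to the $K$-invariant sections of $\mc S$ over the closure of $V_0$. Let $\mc Y$ be a separable Banach space of such maps that is $C^0$-dense among them; Floer's $C^\epsilon$ norms provide one. Define $\mc Z$ likewise, using sections that are supported in a small neighborhood of $\mu^{-1}(0)$ and annihilate $\mf g\cdot x$. Choose a smooth family of diffeomorphisms $g_a$ of $L$, $a\in\R^r$, such that $g_0=\id$ and each map $a\mapsto g_a(x)$ is a submersion.

\begin{defn}
A \emph{perturbation datum} is a triple of linear maps
\[
Y:\R[T]\to\mc Y,\qquad Z:\R[T]\otimes\R[T]\to\mc Z,\qquad a:\R[T]\to\R^r.
\]
\end{defn}

These data form a countable product $\mc P$ of separable Banach spaces, which is a Baire space.

\subsection{The formula}

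Fix a treed disk. Locate each marking at the vertex that carries it or its tree of closed components. Locate each input or finite edge at the vertex it enters. For two such objects let $\tau(\cdot,\cdot)=\exp(-\text{distance in the tree})$. Order the inputs and finite edges by depth-first search from the output, and put $\alpha_e=1-\exp(-\ell_e)$, with $\alpha_e=1$ for inputs. Define
\begin{equation}\label{poly}
P_i=\prod_{j<i}\big(1+\tau(i,j)T\big),\qquad
P_e=\alpha_e\prod_{e'<e}\big(1+\alpha_{e'}\tau(e,e')T\big),\qquad
n_i=\sum_{j=1}^k\tau(i,j).
\end{equation}
The edge $e$ receives the diffeomorphism $g_e:=g_{a(P_e)}$.

Let $\Sigma$ be a component of scale $\lambda$. Let $I(\Sigma)$ be the set of markings on $\Sigma$ or on closed trees attached at its interior points. For $i\in I(\Sigma)$ let $z_i\in\Sigma$ be the special point leading to $i$. Put $y_i=\operatorname{Im}z_i$ if $\Sigma=\HH$ and $y_i=\infty$ if $\Sigma=\C$. The functions
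\[
w_i=\Big(\lambda+\frac1{y_i}\Big)(z-z_i),\qquad w_{ii}=\frac{z-z_i}{y_i},\qquad w_{ij}=\frac{z-z_i}{z_j-z_i}\quad(j\neq i)
\]
are unchanged by the allowed reparametrizations of $\Sigma$. Fix a cutoff function $\chi$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. If $w$ is one of these functions and $W$ lies in $\mc Y$ or $\mc Z$, put
\[
W[w](z)=W(w(z))\prod_{m\in I(\Sigma)}\Big(1-\chi\big(8n_i|w(z)-w(z_m)|\big)\Big).
\]
Set $W[w]=0$ if the coefficient of $z-z_i$ in $w$ is $0$ or $\infty$. The almost complex structure on $\Sigma$ is
\begin{equation}\label{J}
J=\Phi\Big(\sum_{i\in I(\Sigma)}Y(P_i)[w_i]+\sum_{i,j\in I(\Sigma)}\chi\Big(\frac{|z_i-z_j|}{y_i}\Big)\,Z(P_i\otimes P_j)[w_{ij}]\Big).
\end{equation}
On a domain that is not stable, $J$ is pulled back from the stabilization.

\begin{lemma}\label{pert}
These perturbations have the following properties.
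\begin{enumerate}
\item \emph{(Coherence)} The family $J$ is smooth on the universal curve over the stable scaled curves, and $J$ and $g_e$ are smooth in the lengths. Near nodes, markings and boundary $J=J_V$, and near components of scale $\infty$ it is split. An edge of length zero has $g_e=\id$, and contracting it does not affect the other quantities in \eqref{poly}. When some lengths tend to $\infty$, the perturbations converge to those of the pieces, with the markings of each piece renumbered in increasing order.
\item \emph{(Locality)} On a component $\Sigma$ of a stable domain, $J$ depends only on the numbers $\tau(i,j)$ and the points $z_i$, $i\in I(\Sigma)$.
\item \emph{(Independence)} On a fixed treed disk, the coefficients $Y(P_i)$, $Z(P_i\otimes P_j)$, and $a(P_e)$ for $\alpha_e>0$, can be prescribed independently. Each $Y(P_i)$ or $Z(P_i\otimes P_j)$ affects at most one component of the stabilized domain.
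\item \emph{(Nonvanishing)} If $w$ is a coordinate on $\Sigma$, the product of cutoffs in $W[w]$ equals $1$ on a nonempty open subset of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claims about lengths follow from \eqref{poly}: a factor equals $1$ when $\tau=0$ or $\alpha_{e'}=0$, and the order of edges is preserved by contracting and by cutting.

Consider one term of \eqref{J} on a degenerating component. The functions $z-z_i$, $w_{ii}$ and $w_{ij}$ are cross-ratio coordinates and extend to the universal curve \cite{MW}. Where $w_i$ is bounded, it is a sum of such coordinates that are themselves bounded. So the term extends smoothly, and we must identify its limit. It is supported in $|w|\leq\frac34$, and unless it vanishes we have $|w|\geq1$ on the boundary. In the limit $w$ is a coordinate on one component $\Sigma'$. On every other component it is constant, and either $|w|\geq1$ or $w=w(z_m)$ for some $m\in I(\Sigma')$. Hence the term vanishes near all other components. A marking outside $I(\Sigma')$ has $|w(z_m)|\geq1$ and contributes the factor $1$. So the limit is again given by \eqref{J}. Finally, $w_i$ is never a coordinate at scale $\infty$, and the $Z$-terms give split structures.

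(b) This is visible in \eqref{J}.

(c) All $\tau$ are positive, so $P_i$ has degree exactly $i-1$. Likewise the $P_e$ with $\alpha_e>0$ have distinct degrees. Each family is therefore linearly independent, and so are the $P_i\otimes P_j$. Each $w$ is a coordinate on at most one component.

(d) We have $|I(\Sigma)|\leq n_i$, and $n_i$ disks of radius $1/(8n_i)$ have smaller area than $\Omega$.
\end{proof}

\section{Moduli spaces}\label{s5}

\subsection{Treed vortices}

Fix a Morse--Smale pair on $L$ that is standard near the critical points and has one maximum. Let $\varphi_t$ be the downward gradient flow, with stable and unstable manifolds $W^+(x)$ and $W^-(x)$. Put $|x|=\dim W^+(x)$ and $\|x\|=|x|-1$.

\begin{defn}
A \emph{treed vortex} from critical points $x_1,\dots,x_l$ to a critical point $x_0$ is a treed disk with a curve of the given scale on each component, for the structure \eqref{J}, subject to the following conditions.
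\begin{enumerate}
\item Values match at interior nodes. Suppose that the edge $e$ enters the curve $u$ at $t_e$. If $e$ leaves the curve $u'$, then $u(t_e)=g_e\varphi_{\ell_e}(u'(\infty))$ in $L$. If $e$ is the $j$-th input, then $u(t_e)\in g_eW^-(x_j)$. The root satisfies $u(\infty)\in W^+(x_0)$.
\item A constant closed component has at least one special point if its scale is $1$, and at least two otherwise.
\item For every component $u$ not lying in $D$ and every interior point $z$ of its domain,
\begin{equation}\label{M}
\#\{\text{markings at or beyond }z\}=\ord_z(\sigma\circ u)+N\cdot(\text{energy beyond }z).
\end{equation}
Here ``beyond $z$'' refers to the tree of closed components attached at $z$, if there is one.
\end{enumerate}
A tree without vertices carries a flow line from $x_1$ to $x_0$. In type $1$ it is parametrized by height. In the other types it is nonconstant and unparametrized.
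\end{defn}

By Lemma \ref{div}(a) the number of markings is $k=NE$, where $E$ is the total energy. The \emph{index} is
\[
\iota=(\text{total Maslov index})+\|x_0\|-\|x_1\|-\dots-\|x_l\|.
\]
The \emph{expected dimension} is $d=\iota$ in type $1$, and $d=\iota-1$ in types $0$ and $\infty$.

An interior special point of a component not lying in $D$ is \emph{simple} in two cases:
\begin{itemize}
\item it is a marking, or carries just a constant vortex with one marking;
\item it is mapped outside $D$, and a nonconstant vortex over $\C$ is attached directly to it.
\end{itemize}
A treed vortex is \emph{essential} if all such points are simple. Each nonconstant component then meets $D$ transversally, exactly at its markings. Near an essential treed vortex, \eqref{M} is equivalent to the condition that the markings map to $D$, since they exhaust the zeros counted in Lemma \ref{div}(a). The same holds after smoothing a wall. Regularity always refers to this form of the equations.

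\subsection{Convergence and compactness}

\begin{thm}[\cite{MS,FOOO,Zil,Ott,WaX}]\label{cpt}
Take a sequence of marked curves of one scale over $\C$ or $\HH$, with bounded energy and images in a compact set. Let their almost complex structures be a convergent sequence of families on the universal curve, as in Lemma \ref{pert}(a). Then a subsequence converges to a stable tree of curves, with scales as in Definition \ref{treed}(c). Values match at the nodes, and no energy or homology class is lost in the necks. If nothing degenerates, the convergence holds in the Banach manifold topology \cite{VX}.
\end{thm}

The bubbling analysis with boundary is written in \cite{WaX} for disks of growing area. The formulation for $\HH$ is that of \cite[Section 2]{Xu}.

\begin{prop}\label{limit}
A sequence of essential treed vortices of fixed type, energy and critical points has a subsequence that converges to a finite tree of treed vortices, called pieces, joined at critical points. The indices of the pieces add up to $\iota$. In types $0$ and $\infty$ all pieces have that type. In type $1$, a piece has type $0$, $1$ or $\infty$ according as its height tends to $-\infty$, stays bounded, or tends to $+\infty$.
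\end{prop}

Here a constant flow line through height $0$ counts as a piece of type $1$.

\begin{proof}
Pass to a subsequence of fixed shape along which the lengths and heights converge, possibly to infinity. By Lemmas \ref{dense} and \ref{pert}(a), Theorem \ref{cpt} applies to each component. New boundary nodes become edges of length zero, and flow lines converge to broken ones. By Lemma \ref{pert}(a), each piece solves its own equations.

It remains to check \eqref{M}. Take a small circle around $z$ on which $\sigma\circ u\neq0$. Far along the sequence, the number of markings enclosed by the corresponding circle is the degree of the pulled back line bundle on everything enclosed, relative to $\sigma$ on the circle. No homology class is lost, so this degree is the right side of \eqref{M}. In particular every nonconstant open component of the limit has an interior special point, as Definition \ref{treed} requires.
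\end{proof}

\subsection{Gluing}

\begin{thm}[\cite{FOOO,Xu}]\label{glue}
Let $\mc V$ be an essential treed vortex on a wall. Suppose that the linearization of its equations, with the domain varying in the wall, is an isomorphism. Then for each small value of the gluing parameter there is exactly one solution near $\mc V$ on a smoothed domain, and these solutions form an arc ending at $\mc V$. At fixed gluing parameter, their linearization deforms through isomorphisms to the linear gluing of the linearization at $\mc V$.
\end{thm}

For two disks this is the usual gluing theorem. The same proof glues a disk in $V$ to a vortex, with the connection left unchanged in the pregluing. The additional errors occur in the second equation of \eqref{vortex} and in the terms of \eqref{lin} that couple $\xi$ to $(\eta,\zeta)$. They are bounded and supported in a shrinking half disk, so they tend to zero in $L^p$.

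The wall (W3) is the main theorem of Xu \cite{Xu}. As printed, it concerns a single regular rigid stable vortex and asserts the existence of the arc. We use it with finitely many additional parameters and point constraints, which add finite-dimensional summands to its Newton iteration. The last sentence of Theorem \ref{glue} records the invertibility on which that iteration rests. This is also the form in which it is used in \cite[Section 6.7]{WX}.

\section{Transversality and orientation}\label{s6}

\subsection{A single component}

Let $u$ be an active component of a treed vortex. By Lemma \ref{div} and \eqref{M}, its domain contains a point $z_i$, and two distinct points $z_i,z_j$ if $u$ is a sphere in $X$. Assign to $u$ a coefficient $W$ of \eqref{J}: take $Y(P_i)$ at scales $0$ and $1$, take $Z(P_i\otimes P_i)$ for a disk in $X$, and take $Z(P_i\otimes P_j)$ for a sphere in $X$. The corresponding function $w$ is a coordinate on the domain of $u$. By Lemma \ref{pert}(c), we can vary $W$ without affecting any other active component.

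\begin{lemma}\label{sub}
The space of pairs $(W,u)$ solving the equation is cut out transversally. On this space the following maps are jointly submersive: $u(\infty)$, the values at finitely many boundary points, and the jets $(u,v_s)$ at finitely many interior points.
\end{lemma}

\begin{proof}
We treat vortices; for holomorphic maps omit $\eta$ and $\zeta$. Strengthen the norms by one derivative near the chosen interior points, so that the jets are continuous. By elliptic regularity this changes neither the solutions nor the Fredholm property. It suffices to show that the linearization is onto when restricted to variations that fix the listed values and jets. Its range is closed. Let $\varsigma=(\varsigma_1,\varsigma_2,\varsigma_3)$ annihilate the range. Away from the chosen points, $\varsigma$ is a smooth solution of the adjoint of \eqref{lin}.

By Lemmas \ref{dense} and \ref{pert}(d), there is an open set $O\subset w^{-1}(\Omega)$ on which the cutoffs equal $1$, $\rho(u)>0$ and $v_t\neq0$. At points of $O$ the action is free, and the vectors $\delta J\cdot v_t$ fill the tangent space \cite[Lemma 3.2.2]{MS}. Varying $W$ therefore gives $\varsigma_1=0$ on $O$. Varying $\xi$ in $O$ then gives $J\mc X_{\varsigma_2}=\pm\mc X_{\varsigma_3}$ there. The orbits are free and totally real, so $\varsigma=0$ on $O$.

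By unique continuation, $\varsigma$ is supported at the chosen points. It is continuous on $L^p$ near the boundary points and on $W^{1,p}$ near the interior ones. So it is a sum of delta functions at the interior points. There the value of \eqref{lin} is arbitrary, because the jets do not involve $t$-derivatives. Hence $\varsigma=0$.
\end{proof}

\subsection{Refined compactness}

Given a treed vortex, we \emph{keep} its open components and its active closed components. Let $z$ be an interior special point of a kept component $u$. The \emph{junction} at $z$ is everything reached from $z$, moving away from the root, before another kept component is met. Let $c$ be its total Chern number. Let $r_1$ and $r_\infty$ be the numbers of kept vortices and kept spheres at which it ends.

By Lemma \ref{div}(b), a nonconstant component of a junction is one of the following:
\begin{itemize}
\item a sphere in $V$, whose Chern number is at least $2$ by (T3);
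\item a vortex in $D$, which is a $J_V$-vortex and so obeys (S1) and (S3).
\end{itemize}
Only components of scale $0$ lie beyond a component of scale at most $1$. Hence every vortex in the junction, and every kept component at which it ends, is joined to $z$ through constant spheres in $X$. Its value at $\infty$ is therefore $u(z)$.

\begin{lemma}\label{count}
The jet $(u,v_s)(z)$ lies in a $K$-invariant submanifold, taken from a fixed countable list, whose real codimension $\gamma$ has the following property. The number
\[
\delta(z)=2c+\gamma+2r_1+4r_\infty-2
\]
is $0$ if $z$ is simple, and at least $2$ otherwise. If $u$ is constant, then $\gamma=0$.
\end{lemma}

\begin{proof}
Stratify each analytic set below by iterated singular loci. Where no constraint is named, take $\gamma=0$.

If the junction contains a nonconstant sphere in $V$, then $c\geq2$. Otherwise, suppose that it contains a nonconstant vortex. Then $u(z)\in\bar D$, which gives $\gamma\geq2$ and suffices when $c\geq1$. When $c=0$, condition (S3) gives $u(z)\in\bar D\cap\bar S$, so $\gamma\geq4$.

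Now let the junction have energy zero. There are three cases.
\begin{itemize}
\item If $r_1+2r_\infty\geq2$, then $\delta\geq2$.
\item Let $(r_1,r_\infty)=(1,0)$. If $u(z)\in\bar D$, take $\gamma\geq2$. If not, the junction has no markings by \eqref{M}, and so no components by stability. Then $z$ is simple and $\delta=0$.
\item Let $r_1=r_\infty=0$. By \eqref{M} the junction has $\ord_z(\sigma\circ u)\geq 1$ markings. If it has one, then $z$ is simple, and the smooth part of $D$ gives $\gamma=2$. If it has more, then $\sigma(u(z))=0$ and $d\sigma(v_s(z))=0$. So the jet is tangent to the smooth part of $D$ or lies over $\{\sigma=d\sigma=0\}$, and $\gamma\geq4$.
\end{itemize}
Every constraint used implies $u(z)\in D$, whereas a constant kept component lies over $L$.
\end{proof}

\begin{thm}\label{generic}
For a comeager set of data in $\mc P$, every treed vortex satisfies $d\geq b$, and satisfies $d\geq b+2$ unless it is essential. The essential ones are regular, with the domain varying in its open face.
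\end{thm}

\begin{proof}
For trees without vertices this is the Morse--Smale condition. Otherwise, delete all junctions. At each point $z$ retain the set of labels that lay at or beyond it, the constraint of Lemma \ref{count}, and the $r_1+r_\infty$ conditions $u'(\infty)=u(z)$. By Lemma \ref{pert}(b), the equations on the kept components do not involve the deleted ones. So the kept components solve a moduli problem of their own. There are countably many such problems.

We compute the expected dimension of this problem. In addition to the count for the open components without interior points, each $z$ contributes $2$ for its position and $-\gamma$ for its constraint. By Theorem \ref{fred}, a kept closed component matched at $\infty$ contributes its Maslov index, less $2$ for translations if it is a vortex, and less $4$ for affine maps if it is a sphere. Each junction removes $2c$ from the total Maslov index. With \eqref{moduli}, the result is
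\begin{equation}\label{dim}
d-b-\sum_z\delta(z).
\end{equation}

Now let the datum vary. Only finitely many Banach factors of $\mc P$ are involved. We claim that the universal problem is cut out transversally. Constant open components joined by edges of length zero form clusters. Each cluster is regular and is parametrized by a point of $L$, and moving this point handles the output condition when the root is constant. The conditions at inputs and at edges of positive length are handled by varying $g_e$. Each remaining condition can be assigned its own value or jet of an active component, and is handled by Lemma \ref{sub}. These variations are independent by Lemma \ref{pert}(c), which proves the claim.

By the Sard--Smale and Baire theorems, all these problems are regular for a comeager set of data. Then \eqref{dim} is nonnegative whenever a solution exists, and Lemma \ref{count} gives the inequalities. From an essential treed vortex we delete only constant vortices with one marking, which does not affect regularity.
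\end{proof}

Fix such a datum.

\subsection{Orienting moduli spaces}

Let $\mc M$ be a moduli space of essential treed vortices with $b=0$. Let $\widetilde{\mc M}$ be the space of its elements together with a height function. Thus $\widetilde{\mc M}=\mc M$ in type $1$, and $\widetilde{\mc M}=\R\times\mc M$ in the other types. We use determinant lines graded modulo two, with the Koszul sign rule, and isomorphisms up to positive scalars. Let $\mathbf t=\det\R$ be the odd line of translations of $\HH$. Put $o_x=\det T_xW^+(x)\otimes\mathbf t^{-1}$, which has parity $\|x\|$. We define
\begin{equation}\label{sign}
\det T\widetilde{\mc M}\otimes o_{x_1}\otimes\dots\otimes o_{x_l}\cong o_{x_0}
\end{equation}
by combining one isomorphism for the maps with one for the domains.

First fix the domain. Going out from the root, each matching condition prescribes the value at $\infty$ of the next component. By Lemma \ref{or}, that component contributes an even oriented line. The conditions at the markings are complex. What remains is the value of the root in $W^+(x_0)$, and the input conditions, whose normal spaces are $T_{x_j}W^+(x_j)$. So the linearization $\mc D$ on the fixed domain satisfies
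\[
\det\mc D\otimes\bigotimes_{j=1}^l\det T_{x_j}W^+(x_j)\cong\det T_{x_0}W^+(x_0).
\]

Next, for an open component $v$ let $\mc R_v$ be the space of configurations of its special points modulo translation only. At scale $1$ this is its moduli space. At scales $0$ and $\infty$ we identify $\mc R_v$ with its moduli space times its height, letting the height be the logarithm of the size of the configuration. Interior points are complex, so
\[
\mathbf t\otimes\det T\mc R_v\cong\bigotimes_{e\text{ entering }v}\mathbf t .
\]
Composing along the tree gives $\mathbf t\otimes\det T(\prod_v\mc R_v)\cong\mathbf t^{\otimes l}$. The closed components have complex moduli. This defines \eqref{sign}.

\subsection{Fake and true boundaries}

\begin{prop}\label{bdry}
Fix the type, the energy and the critical points. If $d=0$, there are finitely many treed vortices, all essential with $b=0$. If $d=1$, they form a one-manifold, on which \eqref{sign} is consistent across walls. It is compactified by adding one point for each of the following configurations of pieces with $d=0$:
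\begin{enumerate}
\item in types $0$ and $\infty$, one piece attached to an input of another of the same type;
\item in type $1$, a piece of type $0$ attached to an input of a piece of type $1$;
\item in type $1$, a piece of type $\infty$ with a piece of type $1$ attached to each of its inputs.
\end{enumerate}
Near such an end, \eqref{sign} is the composite of the isomorphisms \eqref{sign} of the pieces.
\end{prop}

\begin{proof}
Apply Proposition \ref{limit}. By Theorem \ref{generic}, a piece of type $1$ has index at least $0$, and any other piece has index at least $1$. Two pieces of type $1$ cannot be adjacent. So for $d=0$ the limit is a single essential piece with $b=0$. Then nothing has degenerated, and finiteness follows from regularity. For $d=1$ the limit is a single essential piece with $b\leq1$, or is one of (a)--(c).

A point on a wall is regular within the wall. It is the end of one arc going into the cone, by the implicit function theorem, and of one arc of smoothings, by Theorem \ref{glue}. The isomorphism for maps is preserved along both arcs, by Lemma \ref{or}. Smoothing inserts the configuration of a child at an input of its parent, so that translating the child moves that input. It therefore respects the composition of the isomorphisms for the $\mc R_v$. It remains to compare the normal directions, recalling that height is oriented like size. A wall (W1) or (W2) is reached from the cone by raising a component, and from the smoothings by shrinking it. A wall (W3) is reached by lowering a component, or by enlarging it. In each case the two arcs arrive from opposite directions, so their orientations fit together.

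Finally consider (a)--(c). Near a critical point $x$, the graph of $\varphi_\ell$ consists of the pairs $\big((p,e^{-\ell}p'),(e^{-\ell}p,p')\big)$ with $p\in W^+(x)$ and $p'\in W^-(x)$. As $\ell\to\infty$ it converges in $C^1$ to $W^+(x)\times W^-(x)$, and it identifies $TW^+(x)$ positively with the normal space of $W^-(x)$. The perturbations converge in $C^1$ too, since they are smooth in $e^{-\ell}$. The pieces are regular, so the implicit function theorem gives exactly one end, as in Morse theory. Along it, $\widetilde{\mc M}$ is the region of the product of the spaces $\widetilde{\mc M}$ of the pieces where the differences in height are large. Both factors of \eqref{sign} were defined by composing along the tree, which gives the last claim.
\end{proof}

\section{Fukaya algebras}\label{s7}

Orient each $o_x$, and orient the factor $\R$ of $\widetilde{\mc M}$ by increasing height. Then \eqref{sign} gives a sign $\epsilon(\mc V)$ to each treed vortex $\mc V$ with $d=0$. Let ${\rm hol}(\mc V)$ be the holonomy of the local system around its boundary. Define $m^0_l$, $\kappa_l$ and $m^\infty_l$ on $(x_1,\dots,x_l)$ by the sum
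\begin{equation}\label{def}
\sum_{x_0}\ \sum_{\mc V}\ \epsilon(\mc V)\,{\rm hol}(\mc V)\,\frac{q^{E(\mc V)}}{k(\mc V)!}\;x_0
\end{equation}
over treed vortices with $d=0$ of type $0$, $1$ and $\infty$ respectively. By Proposition \ref{bdry}, each power of $q$ has finitely many terms.

\begin{proof}[Proof of Theorem \ref{main}]
The signed count of the ends in Proposition \ref{bdry}, weighted as in \eqref{def}, is zero. Energy is additive and holonomy is multiplicative. By Lemma \ref{pert}(a), given pieces with $k_1,\dots,k_r$ markings occur once for each of the $k!/(k_1!\cdots k_r!)$ distributions of the labels. So their total weight is the product of their weights.

For the signs, put $\maltese_j=\|x_1\|+\dots+\|x_j\|$. At an end of kind (a) or (b), the height of the lower piece tends to $-\infty$. Its odd line $\det\R$ must be moved past $o_{x_1}\otimes\dots\otimes o_{x_j}$, where $j$ is the number of inputs to its left. Such an end contributes with the sign $-(-1)^{\maltese_j}$. At an end of kind (c), the height of the upper piece tends to $+\infty$ and no odd line is moved. Hence
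\[
\sum(-1)^{\maltese_j}\,m^\lambda\big(x_1,\dots,x_j,m^\lambda(x_{j+1},\dots),\dots,x_l\big)=0\qquad(\lambda=0,\infty),
\]
\[
\sum(-1)^{\maltese_j}\,\kappa\big(x_1,\dots,x_j,m^0(x_{j+1},\dots),\dots,x_l\big)=\sum m^\infty\big(\kappa(x_1,\dots),\dots,\kappa(\dots,x_l)\big).
\]
These are the relations for $A_\infty$ algebras and morphisms.

Modulo $q$, all curves are constant and there are no markings. For $l=0$ there is then no domain. For $l=1$, the rigid treed vortices of type $1$ are the constant flow lines, so $\kappa_1\equiv\id$. For $l\geq2$, the equations depend only on the metric tree. If some component has scale $1$, we can dilate its input points. If none does, we can shift the height. So no solution with $b=0$ is rigid, and $\kappa_l\equiv0$. This proves (a)--(c).

Up to signs depending only on degrees, the reductions of $m^0_1$ and $m^0_2$ are the Morse differential and the Morse cup product. On cohomology, left and right multiplication by the class of the maximum are therefore bijective. An associative algebra with such an element has a unit. Item (d) now follows from Propositions \ref{A1} and \ref{A2}.
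\end{proof}

\begin{rem}\label{bulk}
The bulk class can be read off as in \cite[Remark 7.8]{WX}. For a class $B$ of positive energy, let $\mc M_B$ be the space of vortices over $\C$ of class $B$, modulo translation, with $u(\infty)\notin\bar D$ and with $k_B=NE(B)$ distinct marked zeros. The count in Theorem \ref{generic} also applies to a closed tree attached to a freely moving point of $X$. It shows that, for generic data, ${\rm ev}_\infty:\mc M_B\to X$ is a pseudocycle of dimension $\dim X+2c_1(B)-2$. If the labels in \eqref{def} are grouped by component, $m^\infty$ becomes the count of treed disks in $X$ with any number $r$ of insertions of
\[
\mf c=\sum_B\frac{q^{E(B)}}{k_B!}\,{\rm ev}_\infty(\mc M_B),
\]
weighted by $1/r!$. As in \cite{WX}, each insertion is perturbed separately and the result is averaged over the labellings.
\end{rem}

\appendix

\section{Strict units}\label{sA}

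Let $A$ be a free $\Lambda_0$-module of finite rank, graded modulo two. Put $\tilde A=A\oplus\Lambda_0\mathbf e\oplus\Lambda_0\mathbf p$, with $|\mathbf e|=0$ and $|\mathbf p|=-1$. A \emph{cochain} is a linear map $c:\bigoplus_{l\geq0}\tilde A^{\otimes l}\to\tilde A$. Its parity $\|c\|$ is measured with the shifted degrees $\|a\|=|a|-1$. Put
\[
(c\circ c')(a_1,\dots,a_l)=\sum(-1)^{\|c'\|(\|a_1\|+\dots+\|a_j\|)}\,c\big(a_1,\dots,a_j,c'(a_{j+1},\dots),\dots,a_l\big).
\]
The graded commutator $[\cdot,\cdot]$ of $\circ$ is a Lie bracket. An $A_\infty$ structure is an odd cochain $m$ with $m\circ m=0$.

Consider words whose letters are $\mathbf e$, $\mathbf p$ or elements of $A$. Let $\mc C_j$ consist of the $A$-valued cochains supported on words with no $\mathbf e$ and exactly $j$ letters $\mathbf p$. Then $\mc C_i\circ\mc C_j\subset\mc C_{i+j}$, and $\mc C_0$ is the space of cochains of $A$. Define odd cochains $\mathsf u$ and $\mathsf d$, zero on all other words, by
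\[
\mathsf u(\mathbf e,a)=a,\qquad\mathsf u(a,\mathbf e)=(-1)^{|a|}a\qquad(a\in\tilde A),\qquad\qquad\mathsf d(\mathbf p)=\mathbf e.
\]
Both have square zero, and both commute with every $\mc C_j$. For $\mathsf d$ both composites vanish. For $\mathsf u$, the two terms in which a letter $\mathbf e$ is absorbed cancel. The bracket $\theta=[\mathsf u,\mathsf d]$ therefore commutes with every $\mc C_j$. It lies in $\mc C_1$, since its only nonzero values are $\theta(\mathbf p,a)=a$ and $\theta(a,\mathbf p)=-a$ for $a\in A$.

\begin{prop}\label{A1}
Let $m$ be an $A_\infty$ structure on $A$ with $m_0\equiv0$ modulo $q$. Suppose that the cohomology algebra $H$ of $A/qA$ has a unit. Then there are $M_j\in\mc C_j$ such that
\begin{equation}\label{ext}
\tilde m=\mathsf u+\mathsf d+m+M_1+M_2+\cdots
\end{equation}
is an $A_\infty$ structure on $\tilde A$.
\end{prop}

Any structure of the form \eqref{ext} extends $m$ and has $\mathbf e$ as a strict unit. Modulo $q$ the inclusion of $A$ is a quasi-isomorphism, because the quotient complex $\mathbf p\mapsto\mathbf e$ is acyclic.

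\begin{proof}
We first show that $(\mc C_j,[m,\cdot])$ is acyclic for $j\geq1$. By $q$-adic completeness we may reduce modulo $q$. Filter by word length. The first page of the spectral sequence is the same space of cochains with $H$ in place of $A$, and its differential is $\partial=[m_2,\cdot]$. Define $\mathsf s$ by inserting the unit $1\in H$ before the first $\mathbf p$:
\[
(\mathsf sc)(a_1,\dots,a_r,\mathbf p,\dots)=-(-1)^{\|c\|+\|a_1\|+\dots+\|a_r\|}\,c(a_1,\dots,a_r,1,\mathbf p,\dots).
\]
No term of $\partial$ multiplies $\mathbf p$ by a neighbor. So all terms of $\partial\mathsf sc+\mathsf s\partial c$ cancel in pairs except one. That term contains $m_2(a_r,1)$ if $r>0$, and is $\pm m_2(1,c(\mathbf p,\dots))$ if $r=0$. In both cases it equals $c$. Hence the second page vanishes. The filtration is complete and exhaustive, so the complex is acyclic \cite[Theorem 5.5.11]{Wei}.

With $M=m+M_1+\cdots$, the equation $\tilde m\circ\tilde m=0$ reads $\theta+M\circ M=0$. Let $j\geq1$, and suppose that for $M=m+M_1+\dots+M_{j-1}$ the error $R=\theta+M\circ M$ lies in $\prod_{i\geq j}\mc C_i$. We have $[M,\theta]=0$, so the Jacobi identity gives $[M,R]=0$. Hence the part $R_j\in\mc C_j$ is a cocycle. Choose an odd $M_j$ with $[m,M_j]=-R_j$, and continue.
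\end{proof}

\begin{prop}\label{A2}
In this situation let $\kappa:(A,m)\to(A,m')$ be an $A_\infty$ morphism with $\kappa\equiv\id$ modulo $q$. Then $m'$ has an extension $\tilde m'$ of the form \eqref{ext}, and $\kappa$ extends to a strictly unital morphism $\tilde\kappa:(\tilde A,\tilde m)\to(\tilde A,\tilde m')$ with $\tilde\kappa\equiv\id$ modulo $q$.
\end{prop}

\begin{proof}
Write $\kappa=\id_A+c$ with $c\in q\,\mc C_0$, and put $\tilde\kappa=\id_{\tilde A}+c$. This is strictly unital. For each cochain $N$ the equation
\[
\sum(\tilde\kappa_*N)(\tilde\kappa,\dots,\tilde\kappa)=\tilde\kappa\circ N
\]
has a unique solution $\tilde\kappa_*N$, found order by order in $q$. The map $\tilde\kappa_*$ is conjugation by an automorphism of the $q$-adically completed tensor coalgebra. So $\tilde m'=\tilde\kappa_*\tilde m$ is an $A_\infty$ structure, and $\tilde\kappa$ is a morphism to it. The recursion shows that $\tilde\kappa_*$ preserves each $\mc C_j$, and $\tilde\kappa_*m=m'$ by uniqueness. Finally $\tilde\kappa_*$ fixes $\mathsf d$ and $\mathsf u$, because they commute with $c$ and $\mathsf u(c,c)=0$. Thus $\tilde m'$ has the form \eqref{ext}.
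\end{proof}

\begin{thebibliography}{CGMS}

\bibitem[Bur]{Bur} J. Burke, \emph{Strictly unital $A_\infty$-algebras}, J. Pure Appl. Algebra \textbf{222} (2018); arXiv:1801.06943.

\bibitem[CW]{CW} F. Charest and C. Woodward, \emph{Fukaya algebras via stabilizing divisors}, arXiv:1505.08146.

\bibitem[CGMS]{CGMS} K. Cieliebak, A. R. Gaio, I. Mundet i Riera and D. Salamon, \emph{The symplectic vortex equations and invariants of Hamiltonian group actions}, J. Symplectic Geom. \textbf{1} (2002), 543--645.

\bibitem[CM]{CM} K. Cieliebak and K. Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. \textbf{5} (2007), 281--356.

\bibitem[Cle]{Cle} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 629--636.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

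\bibitem[GS]{GS} A. R. Gaio and D. Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. \textbf{3} (2005), 55--159.

\bibitem[LLL]{LLL} S.-C. Lau, N. C. Leung and Y.-L. L. Li, \emph{Equivariant Lagrangian correspondence and a conjecture of Teleman}, arXiv:2312.13926.

\bibitem[LM]{LM} V. Lyubashenko and O. Manzyuk, \emph{Unital $A_\infty$-categories}, arXiv:0802.2885.

\bibitem[MW]{MW} S. Ma'u and C. Woodward, \emph{Geometric realizations of the multiplihedra}, Compos. Math. \textbf{146} (2010), 1002--1028.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, AMS, 2004.

\bibitem[Ott]{Ott} A. Ott, \emph{Removal of singularities and Gromov compactness for symplectic vortices}, J. Symplectic Geom. \textbf{12} (2014), 257--311.

\bibitem[PW]{PW} J. Palmer and C. Woodward, \emph{Invariance of immersed Floer cohomology under Lagrangian surgery}, arXiv:1903.01943.

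\bibitem[VX]{VX} S. Venugopalan and G. Xu, \emph{Local model for the moduli space of affine vortices}, Internat. J. Math. \textbf{29} (2018); arXiv:1512.06713.

\bibitem[WaX]{WaX} D. Wang and G. Xu, \emph{Compactness in the adiabatic limit of disk vortices}, Math. Z. \textbf{287} (2017); arXiv:1505.05945.

\bibitem[Wei]{Wei} C. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem[Wit]{Wit} E. Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nuclear Phys. B \textbf{403} (1993), 159--222.

\bibitem[Wo1]{Wo1} C. Woodward, \emph{Gauged Floer theory of toric moment fibers}, Geom. Funct. Anal. \textbf{21} (2011), 680--749.

\bibitem[Wo2]{Wo2} C. Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients I--III}, Transform. Groups \textbf{20} (2015).

\bibitem[WX]{WX} C. Woodward and G. Xu, \emph{An open quantum Kirwan map}, arXiv:1806.06717.

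\bibitem[Xia]{Xiao} Y. Xiao, \emph{Moment Lagrangian correspondences are unobstructed after bulk deformation}, arXiv:2405.11169.

\bibitem[Xu1]{Xu} G. Xu, \emph{Gluing affine vortices}, Acta Math. Sin. (Engl. Ser.) \textbf{40} (2024); arXiv:1610.09764.

\bibitem[Xu2]{Xu2} G. Xu, \emph{Quantum Kirwan map and quantum Steenrod operation}, arXiv:2405.12902.

\bibitem[Zil]{Zil} F. Ziltener, \emph{A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane}, Mem. Amer. Math. Soc. \textbf{230} (2014).

\end{thebibliography}

\end{document}
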